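\documentclass[12pt]{article}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bfseries\itshape #1:}\enspace}
  {\medbreak\medskip}
\def\re{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}
\title{Balanced hyperbolicity is not open\\ among balanced manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A Hermitian metric on a compact complex manifold of dimension $n$ is {\it balanced} if its fundamental form satisfies $d\omega^{n-1}=0$. Marouani and Popovici \cite{MP} call the manifold {\it balanced hyperbolic} if the metric can be chosen so that $\omega^{n-1}$ has a bounded primitive on the universal cover. For $n=2$ this is Gromov's K\"ahler hyperbolicity \cite{Grom}.

Fu and Wu \cite{FW} have proved that K\"ahler hyperbolicity survives small deformations, and that for $n\ge 5$ balanced hyperbolicity need not. In their examples, however, the deformed manifolds carry no balanced metric at all. They ask whether this is the only possible reason for failure \cite[Question 1.3]{FW}: if $X_0$ is balanced hyperbolic and all nearby fibres $X_s$ of a holomorphic family are balanced, must those fibres be balanced hyperbolic? They obtain a positive answer when $X_0$ has no non-zero closed holomorphic $2$-form, when it has a K\"ahler form whose $k$th power has a bounded primitive for some $k\le n-2$, and when it is a principal torus bundle over a product of curves of genus at least two.

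We show that the answer is negative in every dimension $n\ge 4$. There is a holomorphic family $X_s$, $s\in\C$, in which every fibre is balanced and only $X_0$ is balanced hyperbolic (Theorem \ref{main}). The size of the failure can be determined exactly: for $s\ne 0$ there is a balanced metric for which $\omega^{n-1}$ has a primitive of linear growth, and there is none for which the growth is slower. In a second family the hyperbolic fibres are parametrized by a real half-line. For $n=2$ the answer is positive by the theorem of Fu and Wu. We do not settle the case $n=3$.

\section{Growth of primitives}

Let $M$ be a compact connected Riemannian manifold, and let $\rho$ be the distance from a base point in its universal cover. Suppose that a closed form $\xi$ on $M$ lifts to $d\beta$. We say that the primitive $\beta$ has {\it linear growth} if $\Vert\beta\Vert\le C(1+\rho)$, and that it is {\it sublinear} if for every $\epsilon>0$ there is a constant $C_\epsilon$ with
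$$\Vert\beta\Vert\le \epsilon\rho+C_\epsilon .$$
(Some authors use the second term for the first condition.) The existence of a primitive which is bounded, sublinear or of linear growth depends only on the cohomology class of $\xi$. Each of the three properties is preserved by taking the exterior product with a closed form on $M$. Each is also preserved by pulling back under a smooth map of compact manifolds, because such a map lifts to a Lipschitz map of the universal covers.
\vskip .25cm
We begin with an obstruction. For bounded primitives it is well known, and holds for all amenable groups (see \cite{BKS}). To treat sublinear ones we use the cut-off functions of \cite{JZ} and \cite{Hit}.

\begin{prp}\label{nil}
Let $N$ be a compact connected oriented manifold with nilpotent fundamental group. If a form $\xi$ of top degree on $N$ has a sublinear primitive, then $\int_N\xi=0$.
\end{prp}
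\begin{proof} Within its cohomology class we may take $\xi$ to be a constant $c$ times the volume form. Let $V(r)$ be the volume of the ball $\{\rho\le r\}$ in the universal cover. Let $\chi_r$ be the Lipschitz function equal to $1$ for $\rho\le r$, to $2-\rho/r$ for $r\le\rho\le 2r$, and to $0$ elsewhere. Stokes' theorem gives
$$\vert c\vert V(r)\le\left\vert\int\chi_r\,d\beta\right\vert=\left\vert\int d\chi_r\wedge\beta\right\vert\le\left(2\epsilon+\frac{C_\epsilon}{r}\right)V(2r).$$
If $c\ne0$ it follows that $V(2r)/V(r)\rightarrow\infty$. This is impossible, since a finitely generated nilpotent group has polynomial growth \cite{Wolf}, and so $V(r)$ is bounded by a polynomial.
\end{proof}

To construct primitives we use the hyperbolic plane $H$. On $H\times H$ write $d=d_1+d_2$ for the decomposition of the exterior derivative along the two factors. In what follows $g$ denotes either the constant function $1$ or the function $1+\rho$.

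\begin{prp}\label{hyp}
A bounded $2$-form on $H$ has a bounded primitive. If $\xi$ is a closed form of degree $3$ or $4$ on $H\times H$, and both $\xi$ and $d_2\xi$ are $O(g)$, then $\xi$ has a primitive which is $O(g)$.
\end{prp}
\begin{proof} Let $K$ be the homotopy operator of the Poincar\'e lemma in geodesic normal coordinates on $H$. It takes smooth forms to smooth forms, and in polar coordinates
$$K(h\,\sinh r\,dr\wedge d\vartheta)=\left(\int_0^r h(r',\vartheta)\sinh r'\,dr'\right)d\vartheta .$$
Since $\Vert d\vartheta\Vert=1/\sinh r$ and $\cosh r-1\le\sinh r$, the norm of this form is at most the supremum of $\vert h\vert$ along the radius. This proves the first statement.

On $H\times H$ let $K_j$ be the same operator in the $j$th factor. On forms of degree $2$ in that factor, $d_jK_j$ is the identity. It also preserves the bound $O(g)$ on such forms, because $g$ does not increase as we move along a radius towards the base point. Moreover $K_1$ anticommutes with $d_2$, and $K_2$ with $d_1$.

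If $\xi$ has degree $4$ then $\xi=dK_1\xi$. If it has degree $3$, write $\xi=\xi_1+\xi_2$, where $\xi_j$ has degree $2$ in the $j$th factor. Then $d_2\xi_1=d_2\xi$, so
$$\xi'=\xi-dK_1\xi_1=\xi_2+K_1d_2\xi$$
is $O(g)$. It is closed and has degree $2$ in the second factor, so $d_1\xi'=0$. Hence $\xi'=dK_2\xi'$, and $K_1\xi_1+K_2\xi'$ is the required primitive.
\end{proof}
\vskip .25cm
The next result is not needed for the construction, but it shows what a counterexample must contain. It is a variant of the continuation criteria in \cite{FW}. Let $W\subset H^{2n-2}(X_0,\R)$ be the subspace of classes which have a bounded primitive.

\begin{thm}\label{open}
Let $X_s$ be a holomorphic family of compact complex manifolds with $X_0$ balanced hyperbolic. Suppose that for each non-zero closed holomorphic $2$-form $\sigma$ on $X_0$, the class of $\re\sigma$ pairs non-trivially with $W$. Then $X_s$ is balanced hyperbolic for all small $s$.
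\end{thm}
\begin{proof} Regard $X_s$ as a fixed manifold with a smoothly varying complex structure and Hermitian metric, and represent $W$ by a finite-dimensional space of closed forms. Let $\pi_s$ project real $(2n-2)$-forms onto their components of type $(n,n-2)+(n-2,n)$. For $v\in W$ and a real $(2n-3)$-form $\gamma$, put
$$P_s(v,\gamma)=\pi_s(v+d\gamma).$$
A form $\xi$ in the image of $\pi_s$ has $\ast\xi=\re\sigma$ for a $(2,0)$-form $\sigma$. By type, $d^*\xi=0$ is equivalent to $d\sigma=0$. Since $\bar\partial$ has injective symbol on $(2,0)$-forms, $P_sP_s^*$ is a self-adjoint elliptic operator plus a smoothing operator of finite rank.

The hypothesis says that $P_0^*$ is injective. Thus $P_sP_s^*$ is invertible for small $s$, with uniform bounds on each Sobolev space. If $\Omega=\omega^{n-1}$ comes from a balanced hyperbolic metric on $X_0$, then $\pi_s\Omega\rightarrow0$ smoothly, and therefore so does
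$$(v_s,\gamma_s)=P_s^*(P_sP_s^*)^{-1}\pi_s\Omega .$$
For small $s$ the closed form $\Omega-v_s-d\gamma_s$ is positive of type $(n-1,n-1)$ on $X_s$, and its class lies in $W$. Any such positive form is the $(n-1)$th power of a Hermitian metric \cite{Mich}.
\end{proof}

We shall therefore look for a holomorphic $2$-form whose class is Poincar\'e dual to a combination of submanifolds to which Proposition \ref{nil} applies.

\section{Iterated torus bundles}

Let $\Lambda=\Z[i]$ and $E=\C/\Lambda$. The Iwasawa manifold is the quotient of $\C^3$ by the transformations
$$(u,w,v)\mapsto(u+l,\,w+m,\,v-lw+k),\qquad k,l,m\in\Lambda .$$
It is a principal $E$-bundle over $E\times E$, and the form $\theta=dv+u\,dw$ descends to it and satisfies $d\theta=du\wedge dw$.

Choose compact Riemann surfaces $C_1,C_2$ of genus at least two with non-constant holomorphic maps $z_j:C_j\rightarrow E$, for example double covers branched at two points. Put $Y=C_1\times C_2$ and $\alpha_j=dz_j$. Fix integers $p,q$, not both zero, and let $M$ be the pull-back of the Iwasawa bundle under the map
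$$Y\times E\rightarrow E\times E,\qquad (y,w)\mapsto(pz_1(y)+qz_2(y),\,w).$$
Then $M$ is a compact connected $8$-manifold on which $d\theta=\alpha\wedge dw$, where
$$\alpha=p\alpha_1+q\alpha_2 .$$

For $(s,t)\in\C^2$ define
$$b=s\bar\alpha_1+t\bar\alpha_2,\qquad \phi=dw-b .$$
We then have the structure equations
\begin{equation}
d\phi=0,\qquad d\theta=\alpha\wedge\phi+\alpha\wedge b .
\label{str}
\end{equation}
Let $X(b)$ denote $M$ with the almost complex structure whose $(1,0)$-forms are spanned by $\phi$, $\theta$ and the $(1,0)$-forms of $Y$. Adjoining $ds$ and $dt$ gives an almost complex structure on $M\times\C^2$. There we have $d\phi=-ds\wedge\bar\alpha_1-dt\wedge\bar\alpha_2$ and $d\theta=\alpha\wedge dw$. Neither has a component of type $(0,2)$, so the structure is integrable. The $X(b)$ are thus the fibres of a proper holomorphic submersion onto $\C^2$.

This is an adaptation of Nakamura's deformation of the Iwasawa manifold \cite{Nak}, which Alessandrini and Bassanelli \cite{AB} used to show that balanced metrics need not survive deformation. The difference is that here $b$ is allowed to be independent of $\bar\alpha$.
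\vskip .25cm
As in \cite{GP}, we obtain balanced metrics by making the curvature of the bundle primitive.

\begin{prp}\label{bal}
If $\kappa$ is a K\"ahler form on $Y$ such that
\begin{equation}
\int_Y\kappa\wedge\alpha\wedge b=0,
\label{prim}
\end{equation}
then $X(b)$ is balanced.
\end{prp}
\begin{proof} By (\ref{prim}) we can solve a Poisson equation on $Y$ to find a complex function $f$ such that the closed form $\eta=\alpha\wedge b+\bar\partial\partial f$ satisfies $\kappa\wedge\eta=0$. The $(1,0)$-form $\psi=\theta+\partial f$ has
\begin{equation}
d\psi=\alpha\wedge\phi+\eta .
\label{dpsi}
\end{equation}
Put $\Phi=i\phi\wedge\bar\phi$ and $\Psi=i\psi\wedge\bar\psi$. Then $\omega=\kappa+\Phi+\Psi$ is a Hermitian metric, and
\begin{equation}
\omega^3=3\kappa^2\wedge(\Phi+\Psi)+6\kappa\wedge\Phi\wedge\Psi .
\label{cube}
\end{equation}
The forms $\kappa$ and $\Phi$ are closed. We have $\kappa^2\wedge d\psi=0$, because each term of (\ref{dpsi}) contains a form of positive degree from $Y$. We also have $\kappa\wedge\Phi\wedge d\psi=\kappa\wedge\eta\wedge\Phi=0$. These two equations and their conjugates give $d\omega^3=0$.
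\end{proof}

The growth of a primitive of $\omega^3$ is controlled by that of a primitive of $\kappa$. We identify the universal cover of $Y$ with $H\times H$.

\begin{prp}\label{growth}
In Proposition \ref{bal}, suppose that $\kappa$ lifts to $d\beta$, where $\beta$ is real and both $\beta$ and $d_2\beta$ are $O(g)$. Then $\omega^3$ has a primitive which is $O(g)$.
\end{prp}
\begin{proof} We work on the universal cover of $M$. It maps to $H\times H$ by a Lipschitz map, and all forms lifted from $M$ are bounded on it.

The $3$-form $\beta\wedge\eta$ on $H\times H$ is closed, since $\kappa\wedge\eta=0$. Both it and $d_2(\beta\wedge\eta)=d_2\beta\wedge\eta-\beta\wedge d_2\eta$ are $O(g)$. By Proposition \ref{hyp} we can write $\beta\wedge\eta=d\mu$ with $\mu=O(g)$. Using $\Phi\wedge d\psi=\Phi\wedge\eta$ and its conjugate, we find
\begin{eqnarray*}
d(\beta\wedge\Phi\wedge\Psi)&=&\kappa\wedge\Phi\wedge\Psi-i\Phi\wedge\beta\wedge(\eta\wedge\bar\psi-\bar\eta\wedge\psi),\\
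d(\Phi\wedge\mu\wedge\bar\psi)&=&\Phi\wedge\beta\wedge\eta\wedge\bar\psi+\Phi\wedge\mu\wedge\bar\eta .
\end{eqnarray*}
Hence the form
$$\gamma=\beta\wedge\Phi\wedge\Psi+i\Phi\wedge(\mu\wedge\bar\psi-\bar\mu\wedge\psi),$$
which is $O(g)$, satisfies
$$d\gamma=\kappa\wedge\Phi\wedge\Psi+i(\mu\wedge\bar\eta-\bar\mu\wedge\eta)\wedge\Phi .$$
By (\ref{cube}), $\omega^3-6d\gamma$ is a sum of terms $\nu\wedge e$, where $\nu$ is a $4$-form on $H\times H$ which is $O(g)$, and $e$ is a product of two of the forms $\phi,\bar\phi,\psi,\bar\psi$.

We show that every such term has a primitive which is $O(g)$, by induction on the number of factors $\psi$ or $\bar\psi$ in $e$. By Proposition \ref{hyp}, $\nu=d\zeta$ with $\zeta=O(g)$, and so
$$\nu\wedge e=d(\zeta\wedge e)+\zeta\wedge de .$$
If there are no such factors then $de=0$. Otherwise note that $\zeta\wedge\eta=\zeta\wedge\bar\eta=0$ for reasons of degree. By (\ref{dpsi}), $\zeta\wedge de$ is then a sum of terms of the same kind as before, with $\nu$ replaced by $\pm\zeta\wedge\alpha$ or $\pm\zeta\wedge\bar\alpha$, and with one $\psi$ or $\bar\psi$ replaced by $\phi$ or $\bar\phi$. This completes the induction.
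\end{proof}
\vskip .25cm
We can now decide exactly which members of the family are balanced and which are hyperbolic. To cover all dimensions at once, let $n\ge4$ and let $T$ be a complex torus of dimension $n-4$, which is a point if $n=4$.

\begin{thm}\label{crit}
The manifold $X=X(b)\times T$ is balanced if and only if $b$ is not a non-zero multiple of $\bar\alpha$. In that case it has a balanced metric whose $(n-1)$th power has a primitive of linear growth. Furthermore, the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $X$ is balanced hyperbolic;
\item[{\rm (b)}] $X$ has a balanced metric whose $(n-1)$th power has a sublinear primitive;
\item[{\rm (c)}] there are real numbers $m_1,m_2>0$ with $ps\,m_1+qt\,m_2=0$.
\end{enumerate}
\end{thm}
\begin{proof} We start with the necessary conditions. Let $\Omega$ be a closed positive $(n-1,n-1)$-form on $X$. Since $\alpha\wedge\phi$ has type $(2,0)$, its product with $\Omega$ vanishes. From (\ref{str}) and Stokes' theorem,
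\begin{equation}
\int_X\Omega\wedge i\alpha\wedge b=i\int_X\Omega\wedge d\theta=0 .
\label{stokes}
\end{equation}
The integral of $\Omega\wedge i\alpha\wedge\bar\alpha$ is positive, so $b$ cannot be a non-zero multiple of $\bar\alpha$.

Now suppose that $\Omega$ has a sublinear primitive. Take oriented simple closed curves $c_j\subset C_j$, and let $N\subset X$ be the inverse image of $c_1\times c_2$. This is a compact connected oriented submanifold of real dimension $2n-2$, and it is a principal $E$-bundle over the real torus $c_1\times c_2\times E\times T$. Its fundamental group is a central extension of an abelian group, and so is nilpotent. By Proposition \ref{nil}, $\int_N\Omega=0$.

The Poincar\'e duals of simple closed curves span $H^1(C_j,\C)$. The duals of the submanifolds $N$ therefore span the image of $H^1(C_1,\C)\otimes H^1(C_2,\C)$ in $H^2(X,\C)$. In particular
\begin{equation}
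\int_X\Omega\wedge\alpha_1\wedge\bar\alpha_2=\int_X\Omega\wedge\alpha_2\wedge\bar\alpha_1=0 .
\label{mixed}
\end{equation}
Expanding $\alpha\wedge b$ in (\ref{stokes}) now gives $ps\,m_1+qt\,m_2=0$, where
$$m_j=\int_X\Omega\wedge i\alpha_j\wedge\bar\alpha_j>0 .$$
Thus (b) implies (c), and it is clear that (a) implies (b).
\vskip .25cm
For the converse statements, first let $n=4$. If (c) holds, choose area forms $\kappa_j$ on $C_j$ so that $\kappa=\kappa_1+\kappa_2$ satisfies $\int_Y\kappa\wedge i\alpha_j\wedge\bar\alpha_j=m_j$ for $j=1,2$. The products of $\kappa$ with $\alpha_1\wedge\bar\alpha_2$ and $\alpha_2\wedge\bar\alpha_1$ vanish, so (c) gives (\ref{prim}). By Proposition \ref{hyp}, $\kappa_j$ has a bounded real primitive $\beta_j$ on $H$. For $\beta=\beta_1+\beta_2$ we have $d_2\beta=\kappa_2$. Proposition \ref{growth} with $g=1$ now proves (a).

Next suppose only that $b$ is not a non-zero multiple of $\bar\alpha$. If $b=0$ then (c) holds. Otherwise $\alpha$ and $\bar b$ are linearly independent, so that
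$$\kappa_0=i\alpha\wedge\bar\alpha+i\bar b\wedge b=i\sum h_{jk}\,\alpha_j\wedge\bar\alpha_k$$
for a constant positive definite Hermitian matrix $h$. Evidently $\kappa_0\wedge\alpha\wedge b=0$. The form $\kappa_0$ degenerates along the zeros of the $\alpha_j$, so we modify it. Let $a_j$ be an area form on $C_j$ cohomologous to $i\alpha_j\wedge\bar\alpha_j$, and let $\epsilon>0$ be less than the eigenvalues of $h$. Then
$$\kappa=\kappa_0+\epsilon\sum_j(a_j-i\alpha_j\wedge\bar\alpha_j)$$
is a K\"ahler form cohomologous to $\kappa_0$, and so it satisfies (\ref{prim}).

This form can be written as $\kappa_1+\kappa_2+2\re(ih_{12}\,\alpha_1\wedge\bar\alpha_2)$, with $\kappa_j$ a real $2$-form on $C_j$. Let $\beta_j$ be a bounded real primitive of $\kappa_j$, and lift $z_1$ to a Lipschitz function $H\rightarrow\C$. Then
$$\beta=\beta_1+\beta_2+2\re(ih_{12}\,z_1\bar\alpha_2)$$
is a primitive of $\kappa$ of linear growth, and $d_2\beta=\kappa_2$. Propositions \ref{bal} and \ref{growth} apply with $g=1+\rho$.
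\vskip .25cm
Finally let $n>4$. Let $\omega$ be the metric just constructed on $X(b)$ and let $\tau$ be a flat K\"ahler form on $T$. Then $(\omega+\tau)^{n-1}$ is a linear combination of the closed forms $\omega^3\wedge\tau^{n-4}$ and $\omega^4\wedge\tau^{n-5}$. On $X(b)$ the form $\omega^3\wedge\kappa$ has positive integral, so $\omega^4$ is cohomologous to a multiple of it. Thus $(\omega+\tau)^{n-1}$ is cohomologous to the product of $\omega^3$ with a closed form, and it has a primitive with the same bound as that of $\omega^3$.
\end{proof}

\section{Families}

It remains to choose $p,q$ and a line in the parameter space. In each case we write $X_s=X(b)\times T$, with $s\in\C$ as the parameter.

\subsection{An isolated hyperbolic fibre}

Our first choice answers the question of Fu and Wu.

\begin{thm}\label{main}
For every $n\ge4$ there is a holomorphic family $X_s$, $s\in\C$, of compact connected complex manifolds of dimension $n$ such that every $X_s$ is balanced, and $X_s$ is balanced hyperbolic if and only if $s=0$. For $s\ne0$, the $(n-1)$th power of some balanced metric on $X_s$ has a primitive of linear growth, but for no balanced metric does it have a sublinear primitive.
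\end{thm}
\begin{proof} Take $p=1$, $q=0$ and $t=1$, so that
$$\alpha=\alpha_1,\qquad b=s\bar\alpha_1+\bar\alpha_2 .$$
Then $b$ is never a multiple of $\bar\alpha$, and condition (c) of Theorem \ref{crit} reads $s\,m_1=0$.
\end{proof}

The holomorphic form demanded by Theorem \ref{open} is $\sigma=\alpha_1\wedge\phi$. By (\ref{str}) it is cohomologous on $X_0$ to $-\alpha_1\wedge\bar\alpha_2$, and the argument for (\ref{mixed}) shows that this class annihilates $W$. When $s\ne0$, equation (\ref{stokes}) forces every balanced class to pair non-trivially with $\alpha_1\wedge\bar\alpha_2$. Such classes exist, but none of them lies in $W$.

\subsection{A half-line of hyperbolic fibres}

Now take $p=q=t=1$, so that
$$\alpha=\alpha_1+\alpha_2,\qquad b=s\bar\alpha_1+\bar\alpha_2 .$$
By Theorem \ref{crit}, $X_s$ is balanced for all $s\ne1$. It is balanced hyperbolic exactly when $s\,m_1+m_2=0$ has a positive solution, that is, when $s$ is real and negative.

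Over $\C\setminus\{1\}$ we thus have a family of balanced manifolds whose hyperbolic locus is the half-line $(-\infty,0)$. This set has empty interior and is not closed. Nor is it a countable union of complex analytic subsets of the base, or the complement of such a union.

\subsection{Loss of the balanced condition}

Lastly take $p=1$ and $q=t=0$, so that $\alpha=\alpha_1$ and $b=s\bar\alpha_1$. Theorem \ref{crit} shows that $X_0$ is balanced hyperbolic and that no other fibre is balanced. This is the behaviour found in \cite{FW} for $n\ge5$, and we see that it already occurs for $n=4$.

\end{document}
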